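\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\eps=\varepsilon
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\title{A sharp count of Hamiltonian decompositions of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(\Gamma)$ be the number of ways to partition the edges of an $r$-regular
$n$-vertex graph $\Gamma$ into Hamilton cycles. Glebov, Luria and Sudakov proved
that $H(\Gamma)=r^{(1+o(1))rn/2}$ for even $r\ge cn$ with fixed $c>1/2$. They
suggested that in fact $H(\Gamma)=((1+o(1))r/e^2)^{rn/2}$, and asked for an
estimate valid down to $r=\lfloor n/2\rfloor$. We prove their formula, with a
polynomially small error, for every even $r\ge\lfloor n/2\rfloor$. More generally,
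it holds for every regular graph of linear degree that has at least one
Hamiltonian decomposition. It also holds for all regular graphs of even degree
$r\ge n^{1-\delta}$ with a mild spectral gap, where $\delta>0$ is an absolute
constant. In particular, these graphs have a Hamiltonian decomposition.
\end{abstract}

\section{Introduction}

A \emph{Hamiltonian decomposition} of a graph $\Gamma$ is a partition of its edges
into Hamilton cycles. It can exist only if $\Gamma$ is regular of even degree.
Walecki constructed one for every complete graph of odd order. Over a century
later, K\"uhn and Osthus~\cite{KO13,KO14} showed that all large robust expanders
that are regular of even linear degree have one. Building on this, Csaba, K\"uhn,
Lo, Osthus and Treglown~\cite[Theorem 1.1.3]{CKLOT} proved that if $n$ is large
and $r\ge\lfloor n/2\rfloor$, then every $r$-regular graph on $n$ vertices
decomposes into Hamilton cycles and at most one perfect matching. Two disjoint
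cliques show that this degree bound cannot be lowered.

Glebov, Luria and Sudakov~\cite{GLS} studied the number $H(\Gamma)$ of Hamiltonian
decompositions. Br\'egman's theorem~\cite{Br} says that the permanent of a $0$-$1$
matrix with row sums $d_i$ is at most $\prod_i(d_i!)^{1/d_i}$. So a $d$-regular
graph on $n$ vertices has at most $(d!)^{n/d}$ Hamilton cycles. Multiplying these
bounds for $d=r,r-2,\dots,2$ and using $d!\le ed(d/e)^d$ gives their upper bound.

\begin{proposition}[\cite{GLS}]\label{upper}
Every $r$-regular graph $\Gamma$ on $n$ vertices, $r\ge2$, satisfies
$H(\Gamma)\le(r/e^2)^{rn/2}e^{O(n\log^2r)}$.
\end{proposition}

The main theorem of~\cite{GLS} states that $H(\Gamma)=r^{(1+o(1))rn/2}$ when
$r\ge cn$ is even and $c>1/2$ is fixed. Its authors suggested that
Proposition~\ref{upper} is asymptotically tight, and asked whether the count can
be extended to all $r\ge\lfloor n/2\rfloor$. Ferber, Long and Sudakov~\cite{FLS}
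later obtained an estimate of the same precision as~\cite{GLS} for oriented
graphs. The expression $((1+o(1))r/e^2)^{rn/2}$ is known to count
$1$-factorizations when $n$ is even and $r\ge(1/2+\eps)n$ (Ferber, Jain and
Sudakov~\cite{FJS}), and $2$-factorizations when $r\to\infty$ is even
(Lee~\cite{Lee}). To our knowledge it had not been established for Hamiltonian
decompositions, even of $K_n$. We settle both problems.

\begin{theorem}\label{dirac}
There is a constant $\delta>0$ such that, for large $n$, every $r$-regular graph
$\Gamma$ on $n$ vertices with even $r\ge\lfloor n/2\rfloor$ satisfies
\begin{equation}\label{formula}
H(\Gamma)=\Big((1\pm n^{-\delta})\frac r{e^2}\Big)^{rn/2}.
\end{equation}
\end{theorem}

The degree condition is needed only to guarantee one decomposition.
Theorem~\ref{dirac} follows from~\cite{CKLOT} and the next result.

\begin{theorem}\label{dichotomy}
For every $c>0$ there is $\delta>0$ such that, for large $n$, every $r$-regular
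graph $\Gamma$ on $n$ vertices with $r\ge cn$ satisfies either $H(\Gamma)=0$
or~\eqref{formula}.
\end{theorem}

It was pointed out in~\cite{GLS} that, for the method used there, the sharp count
calls for a decomposition theorem for sparse expanders. Our proof does not use
the theorem of K\"uhn and Osthus or the regularity lemma, and it yields such a
theorem as well.

\begin{theorem}\label{spectral}
There is a constant $\delta>0$ such that the following holds for large $n$. Let
$\Gamma$ be an $r$-regular graph on $n$ vertices with even $r\ge n^{1-\delta}$ and
eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Suppose that
$\lambda_2\le(1-n^{-\delta})r$, and that either $\Gamma$ is bipartite or
$|\lambda_n|\le(1-n^{-\delta})r$. Then \eqref{formula} holds. In particular,
$\Gamma$ has a Hamiltonian decomposition.
\end{theorem}

For comparison, Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and
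Sudakov~\cite{DKL} find approximate decompositions of much sparser pseudorandom
graphs.

\subsection{Outline of the Proof}

For a bipartite graph $J$, let $\sigma(J)$ be the second largest singular value of
its biadjacency matrix. Call $J$ a \emph{$(d,\eps,\gamma)$-expander} if all its
degrees are $(1\pm\eps)d$ and $\sigma(J)\le(1-\gamma)d$. For $X,Y\subseteq V(G)$,
let $G[X,Y]$ be the bipartite graph on disjoint copies of $X$ and $Y$ in which $x$
is joined to $y$ when $xy\in E(G)$.

We say that $G$ has \emph{sides} $A,B$ if either $A=B=V(G)$, or $(A,B)$ is a
bipartition of $G$. We call the latter \emph{the bipartite case}. A function $h$
on $V(G)$ is \emph{balanced} if $\sum_{v\in A}h(v)=\sum_{v\in B}h(v)$. The degree
function of any subgraph of $G$ is balanced. Our results follow from a statement
about paths with prescribed vertex sets and ends.

\begin{theorem}\label{paths}
Let $n$ be large, $n^{-10^{-12}}\le\gamma\le1/\log n$ and $\eta=\gamma^{10^{10}}$.
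Let $G$ be a graph with sides $A,B$ on a set $V$ of at most $n$ vertices, such
that $G[A,B]$ is a $(2m,\eta,\gamma)$-expander for an integer $m\ge\gamma n$. For
$i\in[m]$, let $V_i\subseteq V$ satisfy $|V\setminus V_i|\le\eta n$, let
$x_i,y_i\in V_i$ be distinct, and put
$h_i=2\cdot\one_{V_i}-\one_{x_i}-\one_{y_i}$. Suppose that every $h_i$ is balanced
and that $\sum_ih_i=\deg_G$. Then there are at least
\[
(2m/e^2)^{m|V|}\,e^{-\gamma^{10}n^2}
\]
decompositions $(H_1,\dots,H_m)$ of $G$ in which $H_i$ is a path from $x_i$ to
$y_i$ with vertex set $V_i$.
\end{theorem}

We think of $i\in[m]$ as a color. The proof has three parts. First we build an
absorber for a small set of \emph{special} colors. We arrange the vertices in a
cyclic sequence of layers and reserve a random graph $K$ between consecutive
layers. Each special color crosses one of the gaps between layers by paths fixed
in advance, which we call its hub. The hubs contain copies of $K_{2,3}$ that let
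us merge two cycles of one color without harming any other color.

Next we use permanent estimates to decompose most of $G$, in many ways, into
graphs of maximum degree two with few components. Small changes turn these into
the paths of the non-special colors. This part gives the count.

Finally we distribute the leftover edges among the special colors, and color the
rest of $K$ one gap at a time. Each special color becomes a union of cycles. The
layers force all these cycles through the hub, where we merge them.

To deduce Theorem~\ref{dichotomy}, we split $\Gamma$ into boundedly many expanders
and a few other edges. These edges keep the colors that they have in one given
decomposition.

Several ideas come from earlier work. Counting approximate decompositions with
permanents and repairing them from a random reserve follows~\cite{FKS,GLS,FLS,FJS}.
Blown-up cycles, balanced sets of leftover edges and switches between colors are
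central to~\cite{KO13}, and virtual edges are used in~\cite{CKLOT}. Our partition
of $\Gamma$ is a quantitative relative of the robust component structure of
K\"uhn, Lo, Osthus and Staden~\cite{KLOS}.

We identify graphs with their edge sets when convenient. We make no attempt to
optimize exponents. Unless stated otherwise, claims about random choices follow
from Hoeffding's inequality (with or without replacement) and a union bound over
polynomially many events. The deviations that arise for degrees and codegrees are
at most $n^{2/3}$.

\section{Proof of Theorem~\ref{paths}}

\subsection{Tools}

Deleting vertices does not increase $\sigma$. Changing the matrix changes $\sigma$
by at most the operator norm of the difference. This norm is at most the Frobenius
norm, and at most the largest absolute row or column sum. In particular, if we
delete vertices and edges from a $(d,\eps,\gamma)$-expander and every remaining
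vertex loses at most $\eps'd$ neighbors, we obtain a
$(d,\eps+\eps',\gamma-\eps')$-expander. We use these facts without comment.

\begin{lemma}\label{basic}
Let $J$ be a $(d,\eps,\gamma)$-expander with $\eps\le\gamma/4$ and parts of size
at most $n$.
\begin{itemize}
\item[(i)] At least $\gamma d|X|/4$ edges leave each set $X$ with
$|X|\le|V(J)|/2$. Hence $J$ has diameter $O(\gamma^{-1}\log n)$.
\item[(ii)] If the parts have equal size, there is a random perfect matching that
contains each edge with probability $(1\pm4\eps/\gamma)/d$.
\end{itemize}
\end{lemma}

\begin{proof}
By Weyl's inequality, the second smallest Laplacian eigenvalue is at least
$(1-\eps)d-\sigma(J)\ge3\gamma d/4$. This gives the edge bound in (i). Balls
therefore grow by a factor $1+\Omega(\gamma)$ until they contain more than half of
the vertices.

For (ii), give each vertex $v$ the supply $d-\deg v$ in the first part and
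$\deg v-d$ in the second. The supplies sum to zero and have absolute value at most
$\eps d$. By (i) and the max-flow min-cut theorem, they are met by a flow $\phi$
with $|\phi|\le4\eps/\gamma$ on each edge, measured from the first part to the
second. Then $(1+\phi)/d$ is a fractional perfect matching, and Birkhoff's theorem
applies.
\end{proof}

Let $G$ have sides $A,B$. A subset $X$ of one side is \emph{$(p,\xi)$-typical} if
\[
|N(u)\cap N(v)\cap X|=p\,|N(u)\cap N(v)|\pm\xi
\]
for all $u,v$ in the other side, including $u=v$. A set $Z\subseteq V(G)$ is
$(p,\xi)$-typical if $Z\cap A$ and $Z\cap B$ are. We write
$G\langle Z\rangle=G[Z\cap A,Z\cap B]$.

\begin{lemma}\label{sample}
Let $|A|,|B|\le n$, $X\subseteq A$ and $Y\subseteq B$.
\begin{itemize}
\item[(i)] If $X,Y$ are $(p,\xi)$-typical, then
$\sigma(G[X,Y])\le p\,\sigma(G[A,B])+\sqrt{2n\xi}$.
\item[(ii)] If $G'$ keeps each edge of $G$ independently with probability $p$,
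then with probability $1-n^{-\omega(1)}$ we have
$\sigma(G'[X,Y])\le p\,\sigma(G[X,Y])+O(n^{5/6})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_{X,Y}$ be the matrix of $G[X,Y]$. In (i), the entries of
$M_{X,Y}^TM_{X,Y}-pM_{A,Y}^TM_{A,Y}$ and of $M_{A,Y}M_{A,Y}^T-pM_{A,B}M_{A,B}^T$
have absolute value at most $\xi$. So both matrices have norm at most $n\xi$, and
$\sigma(G[X,Y])^2\le p^2\sigma(G[A,B])^2+2n\xi$. In (ii), let $M'$ be the matrix
of $G'[X,Y]$. The entries of $M'M'^T-p^2M_{X,Y}M_{X,Y}^T$ have absolute value at
most $n^{2/3}$ off the diagonal and at most $n$ on it, and we conclude in the same
way.
\end{proof}

The next two lemmas are proved in the Appendix. In both, $n$ is large and
$n^{-1/100}\le\beta\le1/\log n$.

\begin{lemma}\label{link}
Let $G$ be a graph with sides $A,B$ and at most $n$ vertices. Suppose that
$G\langle Z\rangle$ is a $(d,\beta^{10},\beta)$-expander with $d\ge\beta n$. Let
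$(u_j,v_j)$, $j\in[s]$, be pairs of distinct vertices outside $Z$, where
$1\le s\le\beta^{20}n$. Suppose that each of these vertices has at least $d/2$
neighbors in $Z$, and that $2\cdot\one_Z+\sum_j(\one_{u_j}+\one_{v_j})$ is
balanced. Then there are $u_j$--$v_j$ paths, $j\in[s]$, whose interiors are
nonempty and partition $Z$.
\end{lemma}

The second lemma is an analogue for expanders of the completion of sparse partial
Latin squares (see, e.g.,~\cite{Ba}).

\begin{lemma}\label{complete}
Let $J$ be a $(k,\beta^{30},\beta)$-expander with parts of size at most $n$, where
$k\ge\beta n$ is an integer. Let $W_1,\dots,W_k\subseteq V(J)$ have size at most
$\beta^{30}n$. Suppose that each $J-W_i$ has parts of equal size, and that
$\deg_J(v)=|\{i:v\notin W_i\}|$ for all $v$. Then $J$ decomposes into
$M_1,\dots,M_k$, where $M_i$ is a perfect matching of $J-W_i$.
\end{lemma}

\subsection{The absorber}

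For the rest of this section we work in the setting of Theorem~\ref{paths}. Put
\[
\theta=\gamma^{100},\qquad q=\lceil\gamma^{-10^4}\rceil,\qquad
\rho=\gamma^{10^6},\qquad p=\gamma^{10^8}.
\]
Thus each of $\gamma,\theta,1/q,\rho,p,\eta$ is, up to rounding, the hundredth
power of the previous one, and $\eta\ge n^{-1/100}$. All implicit constants are
absolute. The hypotheses give $|A|=|B|\pm O(\eta n)$ and
\begin{equation}\label{holes}
\sum_{i=1}^m(2-h_i(v))=O(\eta n)\quad\text{for all }v\in V.
\end{equation}

\paragraph{Layers.}
Partition each side at random into $q$ \emph{layers}, using a single partition if
$A=B$. Let $Q\in\{q,2q\}$ be the number of layers. List them as $L_b$,
$b\in\Z_Q$, alternating between the sides in the bipartite case. We may assume
that each layer is $(1/q,n^{2/3})$-typical and has size $N\pm O(\eta n)$, where
$N=|A|/q$.

Let $\ell$ be the largest multiple of $2Q$ not exceeding $m/q$, so
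$\gamma N/2\le\ell\le N$. The colors $i\le\ell$ are \emph{special}. Split them
into pairs $\{i,i^*\}$. Choose $a(i)=a(i^*)\in\Z_Q$ so that each value is taken by
$\ell/Q$ colors. Let $t=\lfloor(1-\theta)N\rfloor$. For each pair, independently
choose a random set
\[
T_i=T_{i^*}\subseteq(V_i\cap V_{i^*})\setminus\{x_i,y_i,x_{i^*},y_{i^*}\}
\]
with exactly $t$ vertices in each layer. For $v\in L_b$ define
\[
f^+(v)=|\{i\le\ell:v\in T_i,\ a(i)\ne b\}|,\qquad
f^-(v)=|\{i\le\ell:v\in T_i,\ a(i)\ne b-1\}|.
\]
An eligible vertex lies in $T_i$ with probability $1-\theta\pm O(\eta n/N)$. By
this and \eqref{holes}, we may assume that each $V\setminus T_i$ is
$(\theta,\sqrt\eta\,n)$-typical, and that
\[
f^\pm(v)=f\pm O(\eta n),\quad\text{where } f=(1-\theta)(1-1/Q)\ell .
\]
Note also that, for every $b$,
\begin{equation}\label{fsum}
\sum_{v\in L_b}f^+(v)=t(1-1/Q)\ell=\sum_{v\in L_{b+1}}f^-(v).
\end{equation}

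\paragraph{Two reserved graphs.}
Choose edge-disjoint random subgraphs $R$ and $K$ of $G$, independently over the
edges. Each edge goes to $R$ with probability $\rho$. Each edge between
consecutive layers goes to $K$ with probability $(f-\rho m)q/(2m)\le1/2$. Let
$K_b$ be the part of $K$ between $L_b$ and $L_{b+1}$, and orient it from $L_b$ to
$L_{b+1}$. By Lemma~\ref{sample} we may assume the following.
\begin{itemize}
\item[(K)] Each $K_b$, as a bipartite graph, has degrees $f-\rho m\pm O(\eta n)$
and $\sigma(K_b)\le(1-\gamma)f+O(n^{5/6})$.
\item[(R)] The graph $R$ has degrees $2\rho m\pm O(\eta n)$, and
$\sigma(R[A,B])\le(1-\gamma)2\rho m+O(n^{5/6})$. Each vertex of either side has
$2\rho m/q\pm O(\eta n)$ neighbors in $R$ in each layer of the other side.
\end{itemize}

\paragraph{Hubs.}
Give each special color $i$ an extra \emph{virtual} edge $x_iy_i$, which is not an
edge of $G$. A \emph{switch} is a copy of $K_{2,3}$ in $G$, with parts $\{u,u'\}$
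and $\{v,w,v'\}$.

\begin{lemma}\label{hub}
There are edge-disjoint paths $P_{i,j}$, for $i\le\ell$ and $j\le t$, such that
the following holds for each special color $i$.
\begin{itemize}
\item[(i)] The paths $P_{i,1},\dots,P_{i,t}$ are vertex-disjoint, run from
$T_i\cap L_{a(i)}$ to $T_i\cap L_{a(i)+1}$, and have interiors that partition
$V_i\setminus T_i$. They consist of the virtual edge $x_iy_i$ and edges of
$G\setminus(R\cup K)$.
\item[(ii)] For each $j<t$ there is a switch with $vu'\in P_{i,j}$,
$uv'\in P_{i,j+1}$ and $vuwu'v'\subseteq P_{i^*,j}$. The $2(t-1)$ switches of $i$
and $i^*$ are vertex-disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the pairs one at a time. Let $G'$ always denote the graph of edges that
are outside $R\cup K$ and have not been used so far. Each vertex has lost $O(n/q)$
edges in passing from $G$ to $G'$.

Choose the switches greedily in $G'$, inside
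$(V_i\cap V_{i^*})\setminus(T_i\cup\{x_i,y_i,x_{i^*},y_{i^*}\})$. They take at
most $10t=O(n/q)$ vertices. So the available graph always has minimum degree at
least $\theta m\ge n^{2/3}$, and it contains a $K_{2,3}$ by the
K\H ov\'ari--S\'os--Tur\'an theorem.

Now consider color $i$. Assign distinct ends to the paths $P_{i,j}$. By (ii), each
$P_{i,j}$ must contain at most three prescribed subpaths, and we also prescribe
the virtual edge for $P_{i,1}$. List the first vertex, the prescribed subpaths and
the last vertex of each $P_{i,j}$ in a row. Joining consecutive items requires at
most $5t$ connections. Their interiors should partition the set $Z$ of vertices of
$V_i\setminus T_i$ outside the prescribed subpaths.

We apply Lemma~\ref{link} to $G'$ with $\beta=\theta^2$ and $d=2\theta m$. Every
vertex has $d\pm O(n/q)$ neighbors in $Z$, and Lemma~\ref{sample} gives
$\sigma(G'\langle Z\rangle)\le(1-\gamma)d+O(n/q)$. Also $5t\le\beta^{20}n$. It
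remains to check balance. The function in Lemma~\ref{link} is obtained from $h_i$
by subtracting the degree function of the prescribed edges of $G$ and the function
$2\cdot\one_{T_i}-\one_{T_i\cap(L_{a(i)}\cup L_{a(i)+1})}$. All three are
balanced. Color $i^*$ is then handled in the same way.
\end{proof}

We call the $P_{i,j}$ \emph{hub paths} and fix them from now on. Let $G_1$ consist
of the edges of $G$ outside $R$, $K$ and the hub paths. The hub paths contain
exactly $\sum_{i\le\ell}h_i(v)-f^+(v)-f^-(v)$ edges of $G$ at $v$. Therefore
\begin{equation}\label{degrees}
\deg_{G_1}+\deg_R+\deg_K=\sum_{i>\ell}h_i+f^++f^-.
\end{equation}
In particular, all degrees of $G_1$ are $2(m-\ell)\pm O(\eta n)$.

\subsection{The non-special colors}

\begin{lemma}\label{count}
For some integer $D$ with $0\le D-(m-\ell)=O(\eta n)$, there are at least
\[
(2m/e^2)^{m|V|}\exp\big(-O(q^{-1}n^2\log n)\big)
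\]
ordered decompositions of $G_1$ into $D$ spanning subgraphs of maximum degree at
most two that have $O(\eta n^2\log n)$ components in total.
\end{lemma}

\begin{proof}
Write $n'=|V|$. For suitable $D$ and $\Delta=O(\eta n)$, at least half of the
$2^{e(G_1)}$ orientations of $G_1$ have all indegrees and outdegrees in
$[D-\Delta,D]$. For each such orientation, fix a set of \emph{dummy} arcs that
makes all these degrees equal to $D$. Loops and parallel arcs are allowed, and
parallel arcs are regarded as distinct. We remove directed $1$-factors one by one.

Suppose that the current digraph is $d$-regular. By the theorem of Egorychev and
Falikman~\cite{Eg,Fa}, a doubly stochastic matrix of order $n'$ has permanent at
least $n'!/n'^{n'}$. So there are at least $(d/e)^{n'}$ factors. Consider a factor
with $j$ dummy arcs and $y$ cycles free of dummy arcs. Its real arcs form a
spanning graph with $j+y$ components.

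Mark one arc on each of the $y$ cycles. The factor is determined by its dummy
arcs, the set of tails and the set of heads of the marked arcs, and the unmarked
real arcs; indeed, each marked arc closes a path of unmarked ones. The unmarked
real arcs form a perfect matching in a simple bipartite graph with parts of size
$n'-j-y$ and maximum degree at most $d$. By Br\'egman's theorem, the number of
factors with given $j$ and $y$ is at most
\[
\frac{(n\Delta)^j}{j!}\Big(\frac{n^y}{y!}\Big)^2\Big(\frac de\Big)^{n'-j-y}(ed)^{n/d}.
\]
Hence the sum of $2^{j+y}$ over all factors is at most
$(d/e)^{n'}\exp(O(n\Delta/d+n/\sqrt d))$. It follows that at least
$\frac12(d/e)^{n'}$ factors have $j+y=O(n\Delta/d+n/\sqrt d)$.

Choosing such a factor for $d=D,\dots,1$ gives at least $2^{-D}(D/e^2)^{Dn'}$
sequences for each orientation. Each has $O(n\Delta\log n+n^{3/2})=O(\eta n^2\log n)$
components in total. Now forget the dummy arcs and the directions. Each outcome
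arises at most $2^{O(\eta n^2\log n)}D^{\Delta n}$ times, since it suffices to
direct each component and to distribute the dummy arcs. The lemma follows from
$e(G_1)\ge(D-\Delta)n'$ and $|D-m|=O(n/q)$.
\end{proof}

Fix one of these decompositions. Name its first $m-\ell$ members
$F_{\ell+1},\dots,F_m$, and call the other $O(\eta n)$ members \emph{surplus}.

\begin{lemma}\label{patch}
There are edge-disjoint paths $H_{\ell+1},\dots,H_m$ in $G_1\cup R$, where $H_i$
runs from $x_i$ to $y_i$ and has vertex set $V_i$, such that
$\sum_{i>\ell}|F_i\triangle H_i|=O(pn^2)$. The graph $S$ of edges of $G_1\cup R$
that they leave uncovered satisfies $|S\triangle R|=O(pn^2)$ and
\begin{equation}\label{reserve}
\deg_S(v)=2\rho m\pm O(\eta n)\ \text{ for all }v,\qquad
\sigma(S[A,B])\le(1-\gamma/2)2\rho m .
\end{equation}
\end{lemma}

\begin{proof}
Call $i$ \emph{tame} if $F_i$ has at most $p^{45}n$ components. Since
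$\eta=p^{100}$, all but at most $pn$ of the colors $i>\ell$ are tame. Let $R_\ell$
be the union of $R$ and the surplus graphs. For $i=\ell+1,\dots,m$ we will find
$H_i\subseteq R_{i-1}\cup F_i$, with $|F_i\triangle H_i|=O(pn)$ if $i$ is tame. We
then put $R_i=(R_{i-1}\cup F_i)\setminus H_i$, and finally $S=R_m$.

Since $|F_i\triangle H_i|\le2n$ in any case, we have $|R_i\triangle R|=O(pn^2)$
throughout. By (R) and the Frobenius bound,
$\sigma(R_i[A,B])\le(1-\gamma)2\rho m+O(\sqrt p\,n)$. Moreover
$\sum_j(2-\deg_{F_j}(v))\le2D-\deg_{G_1}(v)=O(\eta n)$, and all terms of this sum
are nonnegative. Together with \eqref{holes}, this shows that $R_i$ has degrees
$2\rho m\pm O(\eta n)$. So every $R_i$ satisfies \eqref{reserve}.

If $i$ is not tame, apply Lemma~\ref{link} to $R_{i-1}$ with $\beta=p^2$,
$d=2\rho m$, $Z=V_i\setminus\{x_i,y_i\}$ and the single pair $(x_i,y_i)$.

If $i$ is tame, restrict $F_i$ to $V_i\setminus\{x_i,y_i\}$. Delete $O(p^{45}n)$
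edges to obtain $O(p^{45}n)$ paths, each with at most $p^{-45}$ vertices. Select
each path independently with probability $p$, and let $Z$ be the set of vertices
on selected paths. As $p^{-45}\le n^{1/100}$, we may assume that $|Z|\le2pn$ and
that $Z$ is $(p,O(\eta n))$-typical in $R_{i-1}$. With $d=2p\rho m$, every vertex
has $d\pm O(\eta n)$ neighbors in $Z$ in the graph $R_{i-1}$, and
$\sigma(R_{i-1}\langle Z\rangle)\le(1-\gamma/2)d+O(\sqrt\eta\,n)$.

List $x_i$, the unselected paths and $y_i$ in a row, and join consecutive items by
Lemma~\ref{link} with $\beta=p^2$. There are at most $p^{40}n$ pairs. The balance
condition holds because the relevant function is $h_i$ minus the degree function
of the unselected paths. The resulting path $H_i$ differs from $F_i$ in $O(pn)$
edges.
\end{proof}

\subsection{The special colors}

It remains to color $S\cup K$. By \eqref{degrees} we have
$\deg_S+\deg_K=f^++f^-$. We say that an arc from $L_a$ to $L_{b+1}$ has
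\emph{type} $(a,b)$. A \emph{bundle} is a set of at most three arcs whose types
form a loop, a directed $2$-cycle or a directed triangle on $\Z_Q$. Thus, for
every $b$, a bundle has as many tails in $L_b$ as heads in $L_{b+1}$.

\begin{lemma}\label{orient}
The graph $S$ has an orientation such that each vertex $v$ has outdegree $f^+(v)$
and indegree $f^-(v)$ in $S\cup K$, and such that $S$ can be partitioned into
bundles.
\end{lemma}

\begin{proof}
We need $v$ to have outdegree $f^+(v)-\deg_K^+(v)=\rho m\pm O(\eta n)$ in $S$. By
\eqref{fsum}, these targets sum to $e(S)$. Start from a random orientation, in
which all indegrees and outdegrees are $\rho m\pm O(\eta n)$. While possible,
reverse a shortest directed path from a vertex whose outdegree is too large to one
whose outdegree is too small.

Indegrees and outdegrees remain $\rho m\pm O(\eta n)$ throughout. By
\eqref{reserve} and Lemma~\ref{basic}(i), at least $\gamma\rho m|X|/4$ edges of
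$S$ leave any $X\subseteq V$ with $|X|\le|V|/2$. (If $A=B$, apply the lemma to the
union of the two copies of $X$.) So at least a third of these edges point in each
direction. Hence the required paths exist and have length $O(\gamma^{-1}\log n)$.
After $O(\eta n^2)$ steps all targets are met, and at most $pn^2$ edges have been
reversed.

Let $s_{ab}$ be the number of arcs of $S$ of type $(a,b)$. By (R), the bound on
$|S\triangle R|$ and the initial random choice,
\[
s_{ab}=\rho mN/q\pm O(pn^2).
\]
This holds for all $a,b$ if $A=B$. In the bipartite case it holds for
$a\equiv b\pmod 2$, and the other $s_{ab}$ vanish; we then treat the two parity
classes separately. By \eqref{fsum},
\[
\sum_bs_{ab}=t(1-1/Q)\ell-e(K_a)=\sum_bs_{ba},
\]
so the multidigraph of types has equal indegree and outdegree at every index.

Fix an index $z$. For all $a,b\ne z$ with $s_{ab}>s_{ba}$, remove $s_{ab}-s_{ba}$
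triangles $z\to a\to b\to z$. There are enough arcs at $z$, since $Qpn^2$ is much
smaller than $\rho mN/q$. What remains is symmetric away from $z$. As indegrees
still equal outdegrees, it is symmetric at $z$ too. So it splits into loops and
$2$-cycles.
\end{proof}

Each bundle is a union of vertex-disjoint directed paths. Indeed, its tails lie in
distinct layers, and so do its heads. A directed cycle would need all three arcs.
But three arcs of a bundle advance the layer index by a total of $3\ne0$ in
$\Z_Q$.

\paragraph{Coloring the bundles.}
Let $\lambda=\lceil\sqrt\rho\,n\rceil$. The graph $S$ has maximum degree at most
$\lambda$, and there are at most $\lambda^2$ bundles. We process them one by one.
Each bundle gets a special color $i$, and each of its paths is \emph{extended} by
arcs of $K$, also colored $i$, until it reaches $L_{a(i)}$. We will ensure that no
color gets more than $\lambda$ bundles, and that no vertex is entered by more than
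$\lambda$ extension arcs. Then each vertex meets $O(\lambda)$ colored arcs, and
the arcs of each color meet $O(\lambda)$ vertices of each layer. (Here and below,
``arc'' refers to $S\cup K$.)

For the current bundle, choose a color $i$ that has fewer than $\lambda$ bundles,
such that all vertices of the bundle lie in
$T_i\setminus(L_{a(i)}\cup L_{a(i)+1})$ and meet no arc of color $i$. Since
$f^\pm(v)=(1-O(\theta))\ell$, this excludes only $O(\theta\ell+\lambda)<\ell$
colors.

From the last vertex of each path of the bundle, walk along uncolored arcs of $K$
until $L_{a(i)}$ is reached. At each step move to a vertex of $T_i$ that meets no
arc of color $i$ and has been entered by fewer than $\lambda$ extension arcs. A
layer is entered by at most $3\lambda^2$ extension arcs in total, so the last
condition excludes at most $3\lambda$ vertices. Altogether $O(\theta N+\lambda)$
choices are excluded, out of at least $\ell/2$. So the walk can be completed.

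\paragraph{Coloring the rest of $K$.}
Fix $b\in\Z_Q$ and let $J$ be the uncolored part of $K_b$. There are
$k=(1-1/Q)\ell$ special colors with $a(i)\ne b$. For each of them let $W_i$
consist of
\begin{itemize}
\item the vertices of $L_b\cup L_{b+1}$ outside $T_i$,
\item the tails in $L_b$ of arcs of color $i$, and
\item the heads in $L_{b+1}$ of arcs of color $i$.
\end{itemize}
Then $|W_i|=O(\theta N)$. The graph $J-W_i$ has parts of equal size, because $T_i$
has $t$ vertices in each layer, and each bundle or extension arc has as many tails
in $L_b$ as heads in $L_{b+1}$.

A vertex $v\in L_b$ has $f^+(v)$ outgoing arcs. The colored ones have distinct
colors, all counted by $f^+(v)$, and the uncolored ones lie in $J$. Hence
$\deg_J(v)=|\{i:v\notin W_i\}|$. The same holds for $v\in L_{b+1}$, using
$f^-(v)$. By (K), $J$ is a $(k,O(\theta),\gamma/2)$-expander. We may therefore
apply Lemma~\ref{complete}, with $\lceil2N\rceil$ in place of $n$ and
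$\beta=\gamma^2$, and give $M_i$ the color $i$. We do this for every $b$.

\paragraph{Merging cycles.}
Direct the hub paths of color $i$ from $L_{a(i)}$ to $L_{a(i)+1}$. Together with
the arcs of color $i$, they give every vertex of $V_i$ indegree and outdegree one.
So color $i$ is a union of disjoint cycles covering $V_i$.

Each of these cycles contains a hub path. Indeed, an arc of $S$ is followed by the
rest of its path in the bundle and then by an extension, which ends at the first
vertex of a hub path. A cycle made of arcs of $K$ alone would have to use
$K_{a(i)}$, which has no arc of color $i$.

Now forget all directions. For each special $i$ and each $j=1,\dots,t-1$ in turn,
check whether the vertex sets of $P_{i,j}$ and $P_{i,j+1}$ lie on different cycles
of color $i$. If they do, recolor the switch of Lemma~\ref{hub}(ii) as follows:
\[
\text{color }i:\ \ \{vu',\,uv'\}\ \longmapsto\ \{vu,\,u'v'\},\qquad\qquad
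\text{color }i^*:\ \ vuwu'v'\ \longmapsto\ vu'wuv'.
\]
This merges the two cycles of color $i$. It does not change the vertex sets of the
cycles of color $i^*$, and it leaves all other switches intact. At the end, each
special color $i$ is a single cycle on $V_i$. Deleting the virtual edge gives the
path $H_i$.

\begin{proof}[Proof of Theorem~\ref{paths}]
We have turned each decomposition from Lemma~\ref{count} into a decomposition
$(H_1,\dots,H_m)$ of the required kind. All but $O(pn^2)$ edges of $G_1$ lie in
$F_i\cap H_i$ for some $i>\ell$. The original decomposition is recovered from
$(H_1,\dots,H_m)$ by listing the other edges and the members that contained them.
So each outcome arises at most $\exp(O(pn^2\log n))$ times. The theorem follows,
since $(q^{-1}+p)\log n=o(\gamma^{10})$.
\end{proof}

\section{Proofs of Theorems~\ref{dichotomy} and~\ref{spectral}}

By Proposition~\ref{upper}, only the lower bounds need proof.

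\begin{proof}[Proof of Theorem~\ref{spectral}]
Let $\delta=10^{-13}$, $\gamma=n^{-2\delta}$ and $m=r/2$. Fix a vertex $z$, and
split its neighbors into pairs $(x_i,y_i)$, $i\in[m]$. Put $G=\Gamma-z$ and
$V_i=V(G)$ for all $i$. Take as sides the two parts if $\Gamma$ is bipartite, and
$A=B=V(G)$ otherwise. Then $G[A,B]$ is a $(2m,\eta,\gamma)$-expander. Each $h_i$
is balanced, since a regular bipartite graph has parts of equal size, and
$\sum_ih_i=\deg_G$. Apply Theorem~\ref{paths} and close each path through $z$.
This gives $H(\Gamma)\ge(r/e^2)^{r(n-1)/2}e^{-\gamma^{10}n^2}$, which suffices.
\end{proof}

Now let $\Gamma$ be $r$-regular on $n$ vertices, with $r\ge cn$ and $n$ large. An
\emph{$\eps$-structure} consists of a nonempty set $W$ of at most $\eps n$
vertices, a partition of the other vertices into nonempty \emph{cells}, and an
involution $A\mapsto A'$ on the cells. We require every vertex of a cell $A$ to
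have at least $r-\eps n$ neighbors in its \emph{mate} $A'$. We allow $A'=A$. If
$\eps\le c/2$, then cells have size at least $r/2$, so there are at most $2/c$ of
them.

\begin{lemma}\label{structure}
There are $\delta=\delta(c)>0$ and $\gamma\in[n^{-10^{-12}},n^{-\delta}]$ such
that $\Gamma$ has a $\gamma^{10^{11}}$-structure in which
$\sigma(\Gamma[A,A'])\le(1-2\gamma)r$ for every cell $A$.
\end{lemma}

\begin{proof}
Define sequences by $\gamma_1=n^{-10^{-12}}$, $\eps_k=\gamma_k^{10^{11}}$ and
$\eps_{k+1}=\gamma_k^{1/5}$. For a suitable $\delta(c)$, all terms with
$k\le2/c+1$ are at most $n^{-\delta}$. Removing a single vertex gives an
$\eps_1$-structure with one cell. Take the largest $k\le2/c$ for which there is an
$\eps_k$-structure with at least $k$ cells, and let $\gamma=\gamma_k$.

Suppose that $J=\Gamma[A,A']$ has $\sigma(J)>(1-2\gamma)r$. As $J$ has maximum
degree at most $r$, its normalized Laplacian has second eigenvalue less than
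$2\gamma$. By Cheeger's inequality~\cite{Ch}, there is a cut $(U,\overline U)$ of
$J$ with nonempty sides and at most
$2\sqrt\gamma\,r\min(|U|,|\overline U|)$ crossing edges. The minimum degree of $J$
then forces $|U|,|\overline U|\ge r/2$. Move to $W$ every vertex that has a copy
meeting more than $\gamma^{1/4}n$ crossing edges. There are at most
$4\gamma^{1/4}n$ such vertices, so both $U$ and $\overline U$ still contain copies
of vertices outside $W$.

If $A\ne A'$, split what remains of each of these cells according to the cut, and
let pieces on the same side be mates. If $A=A'$, label each remaining vertex of
$A$ by the pair $(s,s')\in\{0,1\}^2$ that records which of its two copies lie in
$U$. Split $A$ by labels, and let the pieces $(s,s')$ and $(s',s)$ be mates. In
both cases discard empty pieces.

Every remaining vertex has at least $r-(\eps_k+6\gamma^{1/4})n$ neighbors in the
mate of its cell. In particular, nonempty pieces have nonempty mates, and we have
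an $\eps_{k+1}$-structure. It has more cells than before. This is clear if
$A\ne A'$. If $A=A'$ and only one piece were left, its label would be $(0,0)$ or
$(1,1)$, and one side of the cut would contain only copies of vertices of $W$.
This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Suppose that $\Gamma$ has a Hamiltonian decomposition, and fix one. Take the
structure from Lemma~\ref{structure}, and put $\eta=\gamma^{10^{10}}$ and
$\eps=\eta^{10}$. A \emph{class} is a set $A\cup A'$. Call an edge \emph{good} if
it joins a cell to its mate, and \emph{bad} otherwise. There are at most
$2\eps n^2$ bad edges, and each vertex outside $W$ meets at most $\eps n$ of them.

At most $2\sqrt\eps\,n$ cycles of the decomposition have more than $\sqrt\eps\,n$
bad edges. We keep these cycles unchanged and delete their edges. Let
$C_1,\dots,C_m$ be the others, so $2m\ge r-4\sqrt\eps\,n$. Give the bad edges of
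$C_i$ the color $i$. There is at least one such edge, since $W\ne\emptyset$.

The good edges of $C_i$ form at most $\sqrt\eps\,n$ nontrivial paths, which we
call \emph{segments}. Each segment lies in one class. Each class has at least
$r/2$ vertices, so it contains a segment of $C_i$. Choose one \emph{main} segment
of $C_i$ in each class.

We replace all other segments, one at a time, by \emph{shortcuts}. A shortcut for
a segment of $C_i$ is a path of at most $\gamma^{-3}$ uncolored good edges with
the same ends, and it receives color $i$. Its interior must avoid the vertices
that already meet color $i$. It must also avoid the vertices that are already
interior to at least $\eps^{1/4}n$ shortcuts. These rules exclude
$O(\eps^{1/4}\gamma^{-3}n)$ vertices. Each vertex is an end of at most $\eps n$
segments, so it loses $O(\eps^{1/4}n)$ good edges to shortcuts and deleted cycles.
Since $\eps^{1/4}\gamma^{-3}\le\eta^2$, the available part of $\Gamma[A,A']$,
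including the two ends, is always a $(2m,\eta,\gamma)$-expander. By
Lemma~\ref{basic}(i), the shortcut exists.

Now fix a class $V=A\cup A'$. Let $G$ be the graph of its remaining uncolored
edges, all of which are good, with sides $A,A'$. As above, $G[A,A']$ is a
$(2m,\eta,\gamma)$-expander. Let $x_i,y_i$ be the ends of the main segment of
$C_i$ in $V$. They are the only vertices of $V$ that meet exactly one edge of
color $i$. Let $V_i$ be the set of vertices of $V$ that meet at most one such
edge. Then $|V\setminus V_i|\le\eta n$, and $2-h_i(v)$ is the degree of $v$ in
color $i$. Hence $\sum_ih_i=\deg_G$. Also $h_i$ is balanced, because it is the
degree function of the segments of $C_i$ in $V$ minus that of their shortcuts.

Apply Theorem~\ref{paths} in every class, and use the paths $H_i$ in place of the
main segments of $C_i$. Each segment of $C_i$ has now been replaced by a path with
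the same ends. The new paths are disjoint and, together with the bad edges of
$C_i$, cover all vertices. So every color is a Hamilton cycle, and we have a
Hamiltonian decomposition of $\Gamma$. The cycle of color $i$ is identified by its
bad edges, so different choices give different decompositions. Therefore
\[
H(\Gamma)\ge(2m/e^2)^{m(n-|W|)}e^{-(2/c)\gamma^{10}n^2}
\ge(r/e^2)^{rn/2}e^{-\gamma^2n^2}\ge\Big((1-\gamma)\frac r{e^2}\Big)^{rn/2}.
\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}

\begin{itemize}
\item Theorem~\ref{dichotomy} turns any existence theorem for dense graphs into a
sharp count. For example, \eqref{formula} holds for the robust expanders
of~\cite{KO14} and for the regular subgraphs of quasirandom graphs treated
in~\cite{GLS}.

\item For odd $r\ge\lfloor n/2\rfloor$, the number of decompositions into Hamilton
cycles and one perfect matching is also $((1+o(1))r/e^2)^{rn/2}$. For the lower
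bound, delete the matching given by~\cite{CKLOT} and apply
Theorem~\ref{dichotomy}. For the upper bound, note that there are at most $r^n$
perfect matchings. When $n$ is even, splitting each cycle into two matchings gives
$((1+o(1))r/e^2)^{rn/2}$ one-factorizations for every $r\ge n/2$, since each
arises at most $r!$ times. This extends the count in~\cite{FJS} to $r\ge n/2$.

\item Is it true, whenever $r\to\infty$, that $H(\Gamma)>0$ implies
$H(\Gamma)=((1+o(1))r/e^2)^{rn/2}$? We have not been able to decide this. Our
proof uses linear degree to bound the number of refinements in
Lemma~\ref{structure}.

\item Our switches reverse a subpath, so they do not work for digraphs. It would
be interesting to obtain the sharp count for regular tournaments, refining the
result of~\cite{FLS}.
\end{itemize}

\section*{Appendix}

An $N$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every
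set $X$ with $\tau N\le|X|\le(1-\tau)N$, at least $|X|+\nu N$ vertices have at
least $\nu N$ inneighbors in $X$. Lo and Patel~\cite[Theorem 1.3]{LP} proved that
such a digraph has a directed Hamilton cycle if all its indegrees and outdegrees
are at least $\alpha N$ and
\[
4(\log^2N/N)^{1/13}<\nu\le\tau\le\alpha/16<1/16 .
\]

\begin{proof}[Proof of Lemma~\ref{link}]
Choose distinct neighbors $u_j',v_j'\in Z$ of the $u_j,v_j$. For each $j<s$ in
turn, join $u_j'$ to $v_j'$ by a path in $Z$ on at most $\beta^{-3}$ vertices that
avoids all other vertices chosen so far. Fewer than $\beta^{10}d$ vertices are
ever used, so Lemma~\ref{basic}(i) provides these paths.

Put $u=u_s'$ and $v=v_s'$. In the bipartite case, if $u$ and $v$ lie on the same
side, take one more step from $u$ to an unused vertex of $Z$ and call that vertex
$u$. Let $Z'$ consist of $u$, $v$ and the unused vertices of $Z$. We need a
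$u$--$v$ path with vertex set $Z'$.

We define a square matrix whose rows are paired with its columns. If $A=B$, take
the matrix of $G[Z'\setminus\{v\},Z'\setminus\{u\}]$. Pair row $u$ with column
$v$, and every other vertex with itself. In the bipartite case we may assume that
$u\in A$ and $v\in B$, and the balance condition gives $|Z'\cap A|=|Z'\cap B|$.
Take the matrix of $G\langle Z'\rangle$. Pair $u$ with $v$, and pair the other
vertices along a perfect matching, which exists by Lemma~\ref{basic}(ii).

Set the paired entries to zero. We obtain the adjacency matrix of a loopless
digraph on $N$ vertices, where $d/2\le N\le n$. A directed Hamilton cycle in it
gives the desired path; in the bipartite case we insert the matching edges.

As a bipartite graph, this matrix is a $(d,3\beta^{10},\beta/2)$-expander. We
apply the theorem of Lo and Patel with $\alpha=\beta/2$, $\tau=\beta/32$ and
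$\nu=\beta^4$. Only robust outexpansion needs checking. Let $X$ be a set of rows
with $\tau N\le|X|\le(1-\tau)N$, and let $Y$ be the set of columns with at least
$\nu N$ neighbors in $X$. Suppose that $|Y|<|X|+\nu N$. Then
$e(X,\overline Y)\le\nu N^2$, and comparing the degree sums of $X$ and $Y$ gives
\[
e(\overline X,Y)\le\nu dN+6\beta^{10}dN+\nu N^2 .
\]
Since $N\le d/\beta$, only $O(\beta^3dN)$ edges leave $X\cup Y$. But
Lemma~\ref{basic}(i) gives at least $\beta d\tau N/8=\beta^2dN/256$ such edges, a
contradiction.
\end{proof}

We also need the matrix Azuma inequality~\cite[Theorem 7.1]{Tr}, in the form
obtained by dilation. If $(X_j)$ is a martingale of real matrices with at most $n$
rows and columns and $\|X_j-X_{j-1}\|\le c_j$, then
$\Pr(\|X_s-X_0\|\ge x)\le2n\exp(-x^2/(8\sum_jc_j^2))$.

\begin{proof}[Proof of Lemma~\ref{complete}]
We color the edges gradually. Color $i$ is \emph{available} at $v$ if
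$v\notin W_i$ and no edge at $v$ has color $i$ yet. We only give an edge a color
that is available at both its ends. So at each vertex the number of uncolored
edges equals the number of available colors. Each vertex lies in at most
$\beta^{30}k$ of the sets $W_i$. Put $g=\lceil\beta^{-10}\rceil$.

\medskip\noindent\emph{Step 1: reduce to $W_1=\dots=W_g=\emptyset$.}
Choose a random set of vertices of density $\beta^5$. Add $W_1,\dots,W_g$ to it,
and then add $O(\beta^{20}n)$ more vertices, to obtain a set $U$ for which $J-U$
has parts of equal size. We may assume that $|U|\le3\beta^5n$ and that
$U\setminus W_i$ is $(\beta^5,O(\beta^{20}n))$-typical for each $i\le g$. By
Lemma~\ref{sample}, the subgraph induced by $U\setminus W_i$ is a
$(\beta^5k,\beta^2,\beta/2)$-expander, even after deleting $g$ matchings. Its
parts have equal size. So for $i=1,\dots,g$ we can give color $i$ to a perfect
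matching of it.

Put $\kappa=4\beta^4$, so that $\beta^{30}n+|U|\le\kappa k$. Color the other edges
inside $U$ greedily. This is possible because at most $\kappa k$ colors are
unavailable at each end.

Then consider the vertices $u\in U$ in turn. There are at least $k/2$ uncolored
edges $uw$, all with $w\notin U$, and equally many colors available at $u$. At
most $\kappa k$ colors are unavailable at each such $w$. Each color is unavailable
at no more than $\kappa k$ vertices outside $U$. By Hall's theorem, we can color
all these edges.

Let $J_k=J-U$, and let $W_i'$ be the set of its vertices at which $i$ is
unavailable. Then $W_i'=\emptyset$ for $i\le g$. Each $J_k-W_i'$ has parts of
equal size, each $W_i'$ has size at most $\kappa k$, and each vertex lies in at
most $\kappa k$ of these sets. Renumber the colors $g+1,\dots,k$ at random. Since
$\kappa g\ge\log^6n$, Chernoff's bound for the hypergeometric distribution lets us
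assume that
\begin{equation}\label{prefix}
\text{each vertex lies in at most $2\kappa d$ of $W_1',\dots,W_d'$, for all $d\le k$.}
\end{equation}

\medskip\noindent\emph{Step 2: remove random matchings.}
For $d=k,k-1,\dots,g+1$ we give color $d$ to a perfect matching of $J_d-W_d'$, and
delete this matching from $J_d$ to obtain $J_{d-1}$. By \eqref{prefix}, all
degrees of $J_d$ lie in $[(1-2\kappa)d,d]$. We proceed as long as
\begin{equation}\label{invariant}
\sigma(J_d)\le(1-\beta/2)d\quad\text{and}\quad
|N_{J_d}(v)\cap W_j'|\le2\kappa d\ \text{ for all }v,j.
\end{equation}
This holds for $d=k$. When it holds, $J_d-W_d'$ is a
$(d,4\kappa,\beta/2)$-expander, and we choose the matching by
Lemma~\ref{basic}(ii). Let $\pi_d(xy)$ be the probability, given the past, that it
contains the edge $xy\in J_d$. Then $\pi_d(xy)=0$ if $xy$ meets $W_d'$, and
$\pi_d(xy)=(1\pm O(\beta^3))/d$ otherwise.

Define a matrix $w_d$ by
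\[
w_d(xy)=\prod_{j=d+1}^k(1-\pi_j(xy))^{-1}\quad\text{for }xy\in J_d,
\]
with all other entries zero. Then $w_k,w_{k-1},\dots$ is a martingale, which we
stop if \eqref{invariant} fails. By \eqref{prefix} and partial summation, the sum
of $1/j$ over those $j$ for which $xy$ meets $W_j'$ is $O(\kappa\log n)$. Since
$\prod_{j=d+1}^k(1-1/j)^{-1}=k/d$ and $\log n\le1/\beta$, we get
\begin{equation}\label{weights}
w_d(xy)=(1\pm O(\beta^2))\,k/d\quad\text{for all }xy\in J_d .
\end{equation}

At each vertex, at most one edge is deleted in a step, and the values of $\pi_d$
sum to at most one. Hence all absolute row and column sums of $w_{d-1}-w_d$ are
$O(k/d)$. The squares of these bounds sum to $O(k^2/g)$, and
$\beta^8g\ge\log^2n$. By the matrix and scalar Azuma inequalities, with high
probability
\[
\|w_d-w_k\|\le\beta^4k\qquad\text{and}\qquad
\sum_{y\in W_j'}w_d(vy)\le\kappa k+\beta^4k
\]
for all $d,v,j$. By \eqref{weights}, these bounds give
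$\sigma(J_d)\le(1-\beta+O(\beta^2))d$ and
$|N_{J_d}(v)\cap W_j'|\le(5+o(1))\beta^4d$. Both imply the corresponding part of
\eqref{invariant}. So with high probability the process reaches $J_g$.

\medskip\noindent\emph{Step 3: the last $g$ colors.}
The colors $1,\dots,g$ are available at every vertex of $J_g$, so $J_g$ is a
$g$-regular bipartite graph. By K\H onig's theorem it splits into $g$ perfect
matchings, which we give these colors.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} P. Bartlett, Completions of $\eps$-dense partial Latin squares,
\emph{J. Combin. Des.} 21 (2013), 447--463.

\bibitem{Br} L. M. Br\'egman, Some properties of nonnegative matrices and their
permanents, \emph{Soviet Math. Dokl.} 14 (1973), 945--949.

\bibitem{Ch} F. R. K. Chung, \emph{Spectral Graph Theory}, American Mathematical
Society, 1997.

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of
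the 1-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math.
Soc.} 244 (2016), no. 1154.

\bibitem{DKL} N. Dragani\'c, J. Kim, H. Lee, D. Munh\'a Correia, M. Pavez-Sign\'e
and B. Sudakov, Hamilton cycles in pseudorandom graphs: resilience and approximate
decompositions, arXiv:2507.22807.

\bibitem{Eg} G. P. Egorychev, The solution of van der Waerden's problem for
permanents, \emph{Adv. Math.} 42 (1981), 299--305.

\bibitem{Fa} D. I. Falikman, Proof of the van der Waerden conjecture on the
permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.

\bibitem{FJS} A. Ferber, V. Jain and B. Sudakov, Number of 1-factorizations of
regular high-degree graphs, \emph{Combinatorica} 40 (2020), 315--344.

\bibitem{FKS} A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing
Hamilton cycles in dense graphs and oriented graphs, \emph{J. Combin. Theory Ser.
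B} 122 (2017), 196--220.

\bibitem{FLS} A. Ferber, E. Long and B. Sudakov, Counting Hamilton decompositions
of oriented graphs, \emph{Int. Math. Res. Not.} 2018, no. 22, 6908--6933.

\bibitem{GLS} R. Glebov, Z. Luria and B. Sudakov, The number of Hamiltonian
decompositions of regular graphs, \emph{Israel J. Math.} 222 (2017), 91--108.

\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus and K. Staden, The robust component
structure of dense regular graphs and applications, \emph{Proc. London Math. Soc.}
110 (2015), 19--56.

\bibitem{KO13} D. K\"uhn and D. Osthus, Hamilton decompositions of regular
expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.}
237 (2013), 62--146.

\bibitem{KO14} D. K\"uhn and D. Osthus, Hamilton decompositions of regular
expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.

\bibitem{Lee} H. Lee, A counting version of Petersen's 2-factor theorem,
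arXiv:2610.10424.

\bibitem{LP} A. Lo and V. Patel, Hamilton cycles in sparse robustly expanding
digraphs, \emph{Electron. J. Combin.} 25 (2018), Paper 3.44.

\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices,
\emph{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}
\end{document}
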